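\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Quenched invariance principles for orthomartingales without ergodicity}

\bigskip

Abstract
\end{center}

We study the partial sums of a stationary field of orthomartingale differences on $\Z^d$, conditioned on the past. We prove a quenched invariance principle which requires neither ergodicity nor a commuting filtration, and we determine all possible limits. They are sums, over the partitions of $\{1,\dots,d\}$, of products of independent Brownian sheets. This answers a question of Giraudo, Lesigne and Voln\'{y}, which was open for annealed convergence as well. The limit is Gaussian exactly when the matrices obtained by flattening the field have negligible operator norm. A second moment suffices along every increasing sequence of rectangles, and we characterize the sequences along which it suffices. For unrestricted rectangles, we show that $L^2\log^{d-1}L$ is the exact condition on the law of $|X_0|$.

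\section{Introduction and the quenched limit theorem}

A limit theorem is called quenched if it holds under the conditional law given the past, for almost every past. Integrating it gives the usual, or annealed, theorem. For stationary martingale differences indexed by $\Z$ a second moment is enough for both; see Derriennic and Lin (2001).

For random fields, even the annealed limit has been only partly understood. Wang and Woodroofe (2013) observed that it can be a product of normal variables although the action is ergodic. For commuting filtrations, Voln\'{y} (2015) proved that it is normal if one generator of the action is ergodic, and Voln\'{y} (2019, 2026) proved that in general it is some mixture of normal laws. Giraudo, Lesigne and Voln\'{y} (2024) computed it for actions of product type and asked which laws occur otherwise. The question is stated again as an open problem in Voln\'{y} (2026).

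The quenched theory is due to Peligrad and Voln\'{y} (2020). It was extended to fields satisfying projective conditions by Zhang, Reding and Peligrad (2020) and by Reding and Zhang (2021). These results assume a commuting filtration and an ergodic generator. Here we remove both assumptions from the orthomartingale theorem and identify the limit.

Let $d\geq2$ and $[d]=\{1,\dots,d\}$. Let $T_1,\dots,T_d$ be commuting measure preserving automorphisms of a standard Borel probability space $(\Omega,\mathcal{A},P)$. Put $T^k=T_1^{k_1}\cdots T_d^{k_d}$ and let $\cI$ be the invariant sigma field of this action. Let $\cF_k=T^{-k}\cF_0$, $k\in\Z^d$, be sigma fields which increase in each coordinate. Passing to a factor, we may assume that $\cF_0$ is countably generated and that the $\cF_k$ generate $\mathcal{A}$. For $f\in L^2(\cF_0)$, we call $X_k=f\circ T^k$ a field of orthomartingale differences if
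\begin{equation}
E(X_k|\cF_l)=0\quad\text{whenever }l_i<k_i\text{ for some }i. \label{ortho}
\end{equation}
Every square integrable stationary field such that $E(X_0|X_k:k_i<0)=0$ for each $i$ is of this kind, with its natural filtration. The filtration is called commuting if $E(E(\cdot|\cF_k)|\cF_l)=E(\cdot|\cF_{k\wedge l})$.

For $n\in\N^d$ set $|n|=n_1\cdots n_d$, $B_n=\{k\in\Z^d:0\leq k_i<n_i\text{ for all }i\}$ and
\[
S_n=\sum_{k\in B_n}X_k,\qquad W_n(t)=|n|^{-1/2}S_{([n_1t_1],\dots,[n_dt_d])},\quad t\in[0,1]^d.
\]
We write $n\to\infty$ for $\min_in_i\to\infty$, and $\one=(1,\dots,1)$. Weak convergence, denoted by $\Rightarrow$, refers to the uniform norm; all our processes lie in a fixed separable subspace of $D([0,1]^d)$. Let $P^\omega$ be a regular version of $P(\cdot|\cF_0)$, with expectation $E^\omega$, and let $\sigma^2=E(f^2|\cI)$. The theorem of Peligrad and Voln\'{y} reads as follows.

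\bigskip

\noindent\textbf{Theorem A} \textit{Suppose that (\ref{ortho}) holds, that the filtration is commuting and that some $T_i$ is ergodic. Then for almost every $\omega$, under $P^\omega$, $W_n$ converges along the cubes $n=(m,\dots,m)$ to $\sigma$ times a Brownian sheet. The convergence holds for unrestricted $n\to\infty$ if}
\begin{equation}
E\big(f^2\log^{d-1}(1+|f|)\big)<\infty. \label{moment}
\end{equation}

\bigskip

We need two definitions. For $\emptyset\neq J\subset[d]$ and $a\in\N$, let $\beta_{J,a}$ be independent standard Brownian sheets on $[0,1]^J$. A \emph{Brownian chaos} is a process
\begin{equation}
W(t)=\sum_{\pi}\ \sum_{a\in\N^\pi}c_{\pi,a}\prod_{J\in\pi}\beta_{J,a_J}(t_J),\qquad\sum_{\pi,a}c_{\pi,a}^2<\infty, \label{chaos}
\end{equation}
where $\pi$ runs over the partitions of $[d]$ and $t_J=(t_i)_{i\in J}$. The products are martingales in each $t_i$ and are orthonormal at $t=\one$. By Doob's inequality the series therefore converges in mean square for the uniform norm. Sums of this form appear in Kallenberg's (1995) representation of separately rotatable arrays.

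A sequence $n^{(j)}\to\infty$ is \emph{regular} if the maximal operator
\begin{equation}
\varphi\mapsto\sup_j\frac1{|n^{(j)}|}\sum_{k\in B_{n^{(j)}}}|\varphi(\cdot+k)| \label{maxop}
\end{equation}
is of weak type $(1,1)$ on $\Z^d$. By the Vitali covering argument, every coordinatewise nondecreasing sequence is regular, whatever the ratios of the sides.

\begin{theorem}
\label{main}Suppose that $f\in L^2$ and that (\ref{ortho}) holds. There is an $\cI$-measurable family of laws $\nu_\omega$, almost surely laws of Brownian chaoses with $\sum c_{\pi,a}^2=\sigma^2(\omega)$, with the following properties.

(a) Along every regular sequence, $W_n\Rightarrow\nu_\omega$ under $P^\omega$ for almost every $\omega$.

(b) If (\ref{moment}) holds, then $W_n\Rightarrow\nu_\omega$ under $P^\omega$ as $n\to\infty$, for almost every $\omega$.

Conversely, every Brownian chaos is the limit for some field with an ergodic action and a commuting filtration.
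\end{theorem}

For an ergodic action, $\nu_\omega=\nu$ does not depend on $\omega$. Every sequence $n\to\infty$ has a nondecreasing subsequence. Hence (a) implies that $W_n\Rightarrow\int\nu_\omega\,dP(\omega)$ under $P$ as $n\to\infty$, for every $f\in L^2$ satisfying (\ref{ortho}). This settles the problem mentioned above.

The next result tells when the limit is Gaussian. For $J\subset[d]$ let $B_n^J=\{k\in B_n:k_i=0\text{ for }i\notin J\}$. For $\emptyset\neq K\subsetneq[d]$ and $g\in L^2$ define
\[
\rho_n^K(g)=|n|^{-1/2}\big\|(g\circ T^{k+l})_{k\in B_n^K,\,l\in B_n^{K^c}}\big\|_{\op},\qquad N_K(g)=\lim_{n\to\infty}\|\rho_n^K(g)\|_2,
\]
where $\|\cdot\|_\op$ is the largest singular value. The limit exists by Lemma \ref{norm}.

\begin{theorem}
\label{normal}In Theorem \ref{main} the following are equivalent.

(i) Almost surely, $\nu_\omega$ is the law of $\sigma(\omega)$ times a Brownian sheet.

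(ii) Almost surely, $W(\one)$ is normal (possibly degenerate) under $\nu_\omega$.

(iii) $N_K(f)=0$ for all $\emptyset\neq K\subsetneq[d]$.

\noindent They hold if, for each such $K$, one of the actions generated by $(T_i)_{i\in K}$ and by $(T_i)_{i\notin K}$ is ergodic.
\end{theorem}

The last condition is satisfied if one $T_i$ is ergodic, so Theorem A follows. In the plane, all the coefficients can be read from the field.

\begin{corollary}
\label{plane}Let $d=2$ and let the action be ergodic. As $n\to\infty$, the $a$-th singular value of the matrix $|n|^{-1/2}(X_{i,j})_{(i,j)\in B_n}$ converges in probability to a constant $\lambda_a$, and $\nu$ is the law of
\[
\Big(\sigma^2-\sum_a\lambda_a^2\Big)^{1/2}\beta_{\{1,2\},1}(t_1,t_2)+\sum_a\lambda_a\,\beta_{\{1\},a}(t_1)\,\beta_{\{2\},a}(t_2).
\]
\end{corollary}

For $d=2$, Peligrad and Voln\'{y} showed by an example that the logarithm in (\ref{moment}) cannot be replaced by $\log^{1-\varepsilon}$. In fact, in every dimension, neither this condition nor regularity can be weakened at all.

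\begin{theorem}
\label{sharp}(a) Let $\mu$ be a law on $[0,\infty)$ with $\int x^2d\mu<\infty$ and $\int x^2\log^{d-1}(1+x)\,d\mu=\infty$. There is a field satisfying (\ref{ortho}), with $|X_0|$ of law $\mu$, such that for almost every $\omega$ the variables $|n|^{-1/2}S_n$ are not tight under $P^\omega$ along some sequence $n\to\infty$ depending on $\omega$.

(b) Let $n^{(j)}\to\infty$ be a sequence which is not regular. There is a square integrable field satisfying (\ref{ortho}) such that, for almost every $\omega$, the variables $|n|^{-1/2}S_n$ are not tight under $P^\omega$ along this sequence.

In both cases the action is a Bernoulli shift with its natural filtration.
\end{theorem}

In Section \ref{sexp} we extend the dynamical system so that $f$ becomes a sum of products of lower dimensional differences which cannot be factored further. Section \ref{sclt} contains a CLT for nonstationary arrays, which applies to these factors under $P^\omega$. The results above are proved in Section \ref{sproofs}. In Section \ref{scrit} we give, for commuting filtrations, a necessary and sufficient condition for the quenched convergence of a given field together with its moments. Examples are in Section \ref{sex}, and the ergodic theorems and martingale inequalities that we use are collected in Section \ref{saux}.

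\section{Expansion of an orthomartingale difference\label{sexp}}

We treat both parts of Theorem \ref{main} together. The pair $(\cL,\cR)$ denotes either $L^2$ and a regular sequence, or the space of functions satisfying (\ref{moment}) and $\N^d$. In both cases $\cL$ is a linear space, stable under conditional expectations and under products of independent elements. We put
\[
Q_n(g)=\frac1{|n|}\sum_{k\in B_n}g^2\circ T^k.
\]

Let $\cI_J$ be the sigma field of sets invariant under all $T_i$, $i\in J$, and let $\cZ_J=\cI_{J^c}$. Thus $g\circ T^k$ depends only on $k_J$ when $g$ is $\cZ_J$-measurable. In this section $K$ is always a nonempty proper subset of $[d]$. We say that $K$ \emph{splits} $J$ if both $J\cap K$ and $J\setminus K$ are nonempty.

\begin{lemma}
\label{norm}The following hold in every measure preserving $\Z^d$-system.

(a) $N_K(g)$ exists and equals $\inf_n\|\rho_n^K(g)\|_2$. It is a seminorm, and $N_K(g)\leq\|g\|_2$.

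(b) If $g\in\cL$ and $N_K(g)=0$, then $\rho_n^K(g)\to0$ a.s. along $\cR$.

(c) Let $g\in L^2(\cZ_J)$ and let $K$ split $J$. Then $N_K(g)=N_{J\cap K}(g)$. If this number is $0$, then $E(g|\cZ_K\vee\cZ_{K^c}\vee\cZ_{J^c})=0$.

(d) For bounded $g$ and every $n$,
\[
N_K(g)^4\leq|B_n^{K^c}|^{-2}\sum_{l,l'\in B_n^{K^c}}E\big[E(g\circ T^l\cdot g\circ T^{l'}\,|\,\cI_K)^2\big].
\]
\end{lemma}

\pf{Proof of Lemma \ref{norm}}
We omit the superscript of $\rho$. The operator norm is at most the Hilbert--Schmidt norm, so $\rho_n(g)^2\leq Q_n(g)$. Also, the squared operator norm of a block matrix is at most the sum of the squared operator norms of its blocks. Fix $m$ and tile $B_n$ by a grid of translates $b+B_m$, leaving a remainder $R_n$ of $o(|n|)$ points. Then
\[
\rho_n(g)^2\leq\frac{|m|}{|n|}\sum_b\rho_m(g)^2\circ T^b+\frac1{|n|}\sum_{k\in R_n}g^2\circ T^k.
\]
Taking expectations gives (a).

For bounded $g$, the same inequality and the ergodic theorem for $T_1^{m_1},\dots,T_d^{m_d}$ give $\|\limsup_n\rho_n(g)\|_2\leq N_K(g)$. For $g$ as in (b), write $g=g'+g''$ with $g'=g1_{|g|\leq A}$. By Lemma \ref{erg}, along $\cR$,
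\[
\|\limsup\rho_n(g)\|_2\leq N_K(g')+\|g''\|_2\leq2\|g''\|_2.
\]
Letting $A\to\infty$ proves (b).

In (c) the matrix has repeated rows and columns, and
\begin{equation}
\rho_n(g)=|B_n^J|^{-1/2}\big\|(g\circ T^{k+l})_{k\in B_n^{J\cap K},\,l\in B_n^{J\setminus K}}\big\|_\op. \label{reduced}
\end{equation}
This gives the first assertion. Let $u$ be $\cI_{J\setminus K}$-measurable and $v$ be $\cI_{J\cap K}$-measurable, both bounded by $1$. For $k,l$ as in (\ref{reduced}) we have $(guv)\circ T^{k+l}=g\circ T^{k+l}\cdot u\circ T^k\cdot v\circ T^l$. Averaging over $k,l$ yields $|E(guv)|\leq E\rho_n(g)\to0$. So $g$ is orthogonal to $L^2(\cI_{J\setminus K}\vee\cI_{J\cap K})$, and this sigma field contains $\cZ_K$, $\cZ_{K^c}$ and $\cZ_{J^c}$.

For (d), let $M$ be the normalized matrix defining $\rho_n(g)$. By (a), $N_K(g)^4\leq E\,\mathrm{tr}(M^*M)^2$. Let $n_i\to\infty$ for $i\in K$ and apply the mean ergodic theorem to the entries of $M^*M$. $\square$

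\bigskip

Put $\cG^i=\bigvee_{k:k_i\leq0}\cF_k$ and $\cG^i_m=T_i^{-m}\cG^i$. These sigma fields have the following property.

\medskip

\noindent(F) \ Each $\cG^i$ is countably generated and is invariant under $T_j$ for $j\neq i$, and $\cG_m^i$ increases to $\mathcal{A}$ as $m\to\infty$.

\medskip

Call $h$ an \emph{$i$-difference} if it is $\cG_0^i$-measurable and $E(h|\cG^i_{-1})=0$. By (\ref{ortho}) and martingale convergence, $f$ is an $i$-difference for every $i$. If $g\in L^2$ is $T_i$-invariant, then $\|g-E(g|\cG_m^i)\|_2$ does not depend on $m$. Hence (F) implies that, up to null sets,
\begin{equation}
\cI_{\{i\}}\subset\cG_m^i\quad\text{for all }m. \label{inv}
\end{equation}
In the same way $\cI\subset\cF_k$ for all $k$.

The converse of Lemma \ref{norm}(c) can fail (Example \ref{exsign}), but it holds in a suitable extension. The idea is that of the magic extensions of Host (2009) and the pleasant extensions of Austin (2010); the bound in Lemma \ref{norm}(d) leads to a box seminorm in Host's sense. What we have to add is that the martingale structure survives.

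\begin{lemma}
\label{ext}Let the action be ergodic. There are an ergodic standard Borel $\Z^d$-system $\tilde\Omega$, with sigma fields $\tilde\cG^i$ satisfying (F), and a factor map $\psi:\tilde\Omega\to\Omega$ such that
\begin{equation}
\psi^{-1}\cG^i\subset\tilde\cG^i,\qquad\tilde E(g\circ\psi|\tilde\cG^i)=E(g|\cG^i)\circ\psi\quad(g\in L^1), \label{lift}
\end{equation}
and such that in $\tilde\Omega$, for every $K$ and every $g\in L^2$,
\begin{equation}
\tilde E(g|\cZ_K\vee\cZ_{K^c})=0\quad\text{implies}\quad N_K(g)=0. \label{magic}
\end{equation}
\end{lemma}

\pf{Proof of Lemma \ref{ext}}
We first describe one step, which does not use ergodicity. Given $K$, define $P'$ on $\Omega\times\Omega$ by $E'(g\otimes h)=E[g\,E(h|\cI_K)]$, and put
\[
\begin{array}{lll}
T_i'=T_i\times\mathrm{id}, & \cG'^{\,i}=\cG^i\otimes\mathcal{A} & \text{for }i\in K,\\[2pt]
T_i'=T_i\times T_i, & \cG'^{\,i}=\cG^i\otimes\cG^i & \text{for }i\notin K.
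\end{array}
\]
The $T_i'$ commute and preserve $P'$, (F) holds, and the first coordinate is a factor map. Let $u\otimes h$ be a bounded product function whose factors are measurable for the two factors of $\cG'^{\,i}$. Then $E(h|\cI_K)$ is $\cG^i$-measurable. For $i\in K$ this follows from (\ref{inv}), and for $i\notin K$ from (F) and the mean ergodic theorem. So $E'[(gu)\otimes h]=E[gu\,E(h|\cI_K)]$ is unchanged when $g$ is replaced by $E(g|\cG^i)$. This is (\ref{lift}).

If $|g|\leq1$, the bound in Lemma \ref{norm}(d) is the squared $L^2(P')$ norm of the average of $(g\otimes g)\circ T'^{\,l}$ over $l\in B_n^{K^c}$. Letting $n\to\infty$, we get
\begin{equation}
N_K(g)^4\leq E'[(g\otimes1)\,G],\qquad G=(1\otimes g)\,E'(g\otimes g|\cI'_{K^c}). \label{dual}
\end{equation}
Here $|G|\leq1$, and $G$ is $\cI_K'\vee\cI'_{K^c}$-measurable.

Now iterate the step, using each $K$ infinitely often. Let $\tilde\Omega$ be the inverse limit, with measure $P_\infty$, and let $\tilde\cG^i$ be generated by the corresponding sigma fields of all stages. Then (F) holds, and (\ref{lift}) follows by martingale convergence. Suppose that $|g|\leq1$ and $E_\infty(g|\cZ_K\vee\cZ_{K^c})=0$. Let $g_r$ be the conditional expectation of $g$ on the $r$-th stage. Whenever the next step uses $K$, (\ref{dual}) applied to $g_r$ gives
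\[
N_K(g_r)^4\leq E_\infty[(g_r-g)G]\leq\|g_r-g\|_2.
\]
Since $g_r\to g$ in $L^2$, we conclude that $N_K(g)=0$.

It remains to obtain ergodicity. Almost every ergodic component of $P_\infty$ projects onto $P$, because $P$ is ergodic. Almost every component satisfies (\ref{lift}), by (\ref{inv}) and countable generation. Let $g$ run over the indicators of a countable generating algebra, and write $g=g'+g''$, where $g'$ is a bounded $\cZ_K\vee\cZ_{K^c}$-measurable version of $E_\infty(g|\cZ_K\vee\cZ_{K^c})$. By Lemma \ref{norm}(b), $\rho_n^K(g'')\to0$ a.s. Hence, under almost every component, $N_K(g'')=0$ for all these $g$ and all $K$. Fix a component with all the properties listed. By Lemma \ref{norm}(c), $g'$ is the conditional expectation of $g$ for this component too. So the functions $g''$ span a dense subspace of the orthocomplement of $L^2(\cZ_K\vee\cZ_{K^c})$, and (\ref{magic}) follows. $\square$

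\bigskip

For $J\neq\emptyset$ let $\cM_J$ be the space of $\cZ_J$-measurable $h\in\cL$ which are $i$-differences for all $i\in J$, and let
\[
\cH_J=\{h\in\cM_J:N_K(h)=0\text{ for every }K\text{ which splits }J\}.
\]
By the Gram--Schmidt procedure, choose $e_{J,a}\in\cH_J$ forming an orthonormal basis of the $L^2$ closure of $\cH_J$. The basis may be finite or empty.

\begin{lemma}
\label{expand}In an ergodic system satisfying (F) and (\ref{magic}), the products $\prod_{J\in\pi}e_{J,a_J}$ belong to $\cM_{[d]}$ and are orthonormal. Every $f\in\cM_{[d]}$ has an expansion in $L^2$
\begin{equation}
f=\sum_\pi\sum_ac_{\pi,a}\prod_{J\in\pi}e_{J,a_J}. \label{expansion}
\end{equation}
Moreover, $N_K(f)=0$ for all $K$ if and only if $c_{\pi,a}=0$ whenever $\pi\neq\{[d]\}$.
\end{lemma}

\pf{Proof of Lemma \ref{expand}}
Write $\Pi_K=E(\cdot|\cZ_K\vee\cZ_{K^c})$. The first step adapts arguments of Giraudo, Lesigne and Voln\'{y} (2024).

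\emph{Step 1: independence and stability.} Let $u\in L^\infty(\cZ_K)$ and $v\in L^\infty(\cZ_{K^c})$. Averaging $uv$ over $B_n^K$ and using ergodicity gives $E(uv)=Eu\,Ev$. Consequently the $\cZ_J$, $J\in\pi$, are independent for every partition $\pi$. Together with (\ref{inv}), this shows that the products belong to $\cM_{[d]}$.

Let $i\in K$. Then $E(uv|\cG_m^i)=vE(u|\cG_m^i)$ by (\ref{inv}), and $E(u|\cG_m^i)$ is $\cZ_K$-measurable by (F). The case $i\notin K$ is symmetric. An orthogonal projection which preserves the range of another commutes with it, so $\Pi_K$ commutes with every $E(\cdot|\cG_m^i)$. It also commutes with the action. Therefore $\Pi_K$ preserves $L^2(\cZ_J)$ and $\cM_J$, and commutes with $E(\cdot|\cZ_J)$.

The average of $uv$ over $B_n^{J^c}$ is the product of the averages of $u$ over $B_n^{K\setminus J}$ and of $v$ over $B_n^{K^c\setminus J}$. Hence $E(uv|\cZ_J)$ is $\cZ_{J\cap K}\vee\cZ_{J\setminus K}$-measurable, and
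\begin{equation}
\Pi_KL^2(\cZ_J)\subset L^2(\cZ_{J\cap K}\vee\cZ_{J\setminus K}). \label{range}
\end{equation}

\emph{Step 2: the $\Pi_K$ commute.} Let $u\in L^\infty(\cZ_J)$ and $v\in L^\infty(\cZ_{J^c})$. If $K$ does not split $J$, then $u=\Pi_Ku$. If it does, then $N_K(u-\Pi_Ku)=0$ by (\ref{magic}), and Lemma \ref{norm}(c) applies. In both cases $\Pi_K((u-\Pi_Ku)v)=0$. Repeating the argument for $v$, we get $\Pi_K(uv)=\Pi_Ku\cdot\Pi_Kv$. So $\Pi_K$ preserves the range of $\Pi_J$.

\emph{Step 3: density.} We show by induction on $|J|$ that each $h\in\cM_J$ lies in the closed span of the products $\prod_{L\in\pi}e_{L,a_L}$, where $\pi$ runs over the partitions of $J$. For $|J|=1$ we have $\cM_J=\cH_J$. In general let
\[
h^\circ=\prod_{\emptyset\neq K\subsetneq J}(\mathrm{Id}-\Pi_K)h.
\]
By Steps 1 and 2, (\ref{magic}) and Lemma \ref{norm}(c), $h^\circ\in\cH_J$. By (\ref{range}), $h-h^\circ$ is a finite sum of functions $w\in\cM_J$, each of which lies in $L^2(\cZ_K)\otimes L^2(\cZ_L)$ for some partition $\{K,L\}$ of $J$.

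Viewed as a Hilbert--Schmidt kernel, $w$ belongs to the tensor product of the closures of
\[
\{E(wv|\cZ_K):v\in L^\infty(\cZ_L)\}\quad\text{and}\quad\{E(wu|\cZ_L):u\in L^\infty(\cZ_K)\}.
\]
For $i\in K$, the function $wv$ is an $i$-difference by (\ref{inv}). So is $E(wv|\cZ_K)$, which is a limit of averages of $wv$ under the $T_j$, $j\notin K$. Thus the first space is contained in $\cM_K$, and likewise the second in $\cM_L$. The induction hypothesis and independence complete the step.

\emph{Step 4: orthogonality.} Products with the same partition are orthonormal by independence. If $K$ splits a block of $\pi$, then $\Pi_K\prod_{J\in\pi}e_{J,a_J}=0$, by Lemma \ref{norm}(c) and independence. Given two different partitions, some block $K$ of one splits a block of the other. Then $\Pi_K$ fixes the first product and annihilates the second, so they are orthogonal.

Finally, if all $N_K(f)$ vanish, then $\Pi_Kf=0$ for all $K$, and $f$ is orthogonal to every product with two or more factors. Conversely, all $N_K$ vanish on the closure of $\cH_{[d]}$. $\square$

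\section{A CLT for martingale arrays\label{sclt}}

No stationarity is used in this section. Consider a probability space with $d$ filtrations $(\cG_m^i)_{m\geq0}$. An \emph{array of type $J$} is a family $y=(y(k))_{k\in B_n^J}$ of integrable variables such that, for every $i\in[d]$,
\[
y(k)\text{ is }\cG^i_{k_i}\text{-measurable},\qquad E(y(k)|\cG^i_{k_i-1})=0\ \text{ if }k_i\geq1.
\]
In particular $y$ is $\cG_0^i$-measurable for $i\notin J$.

For $K\subset J$ let $y^K$ be the vector, indexed by $B_n^K$, obtained by summing over the coordinates in $J\setminus K$. Thus $y^J=y$, and $y^\emptyset$ is the total sum. For disjoint $K,L\subset J$, let $y^{K,L}$ be $y^{K\cup L}$ regarded as a $B_n^K\times B_n^L$ matrix. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean product and norm, and $\|M\|_{S_4}=(\mathrm{tr}(M^*M)^2)^{1/4}$.

The following result is in the spirit of de Jong's (1990) theorem for multilinear forms of independent variables.

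\begin{theorem}
\label{clt}Let $n$ run through a sequence, and let $y_1,\dots,y_r$ be arrays depending on $n$, of fixed nonempty types $J_1,\dots,J_r$. Assume that $\sup_nE\|y_\alpha\|^{3/2}<\infty$ and that, in probability,
\begin{align}
\langle y_\alpha,y_{\alpha'}\rangle&\to\gamma_{\alpha\alpha'}&&\text{if }J_\alpha=J_{\alpha'},\label{A1}\\
\|y_\alpha^{K,J_\alpha\setminus K}\|_\op&\to0&&\text{if }\emptyset\neq K\subsetneq J_\alpha,\label{A2}\\
\max_k|y_\alpha^{\{i\}}(k)|&\to0&&\text{if }i\in J_\alpha,\label{A3}
\end{align}
where the $\gamma_{\alpha\alpha'}$ are constants. Put $\gamma_{\alpha\alpha'}=0$ if $J_\alpha\neq J_{\alpha'}$. Then $(y_1^\emptyset,\dots,y_r^\emptyset)\Rightarrow N(0,\gamma)$.
\end{theorem}

\pf{Proof of Theorem \ref{clt}}
Let $y$ and $z$ be any two of the arrays, possibly equal, of types $J$ and $J'$. By Lemma \ref{ineq}(a), all $\|y^K\|$ are bounded in $L^{3/2}$.

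\emph{Step 1.} For disjoint nonempty $K,L\subset J$,
\begin{equation}
\|y^{K,L}\|_{S_4}\to0\quad\text{in }L^{5/4}. \label{small}
\end{equation}
If $K\cup L=J$, this follows from (\ref{A2}) and $\|y^{K,L}\|_{S_4}^2\leq\|y^{K,L}\|_\op\|y\|\leq\|y\|^2$. The other cases follow from Lemma \ref{ineq}(b) by downward induction on $|K\cup L|$.

\emph{Step 2.} Let $\emptyset\neq K\subset J$ and $i\in J\setminus K$. The columns $D_0,\dots,D_{n_i-1}$ of $y^{K,\{i\}}$ are the increments of a $(\cG_m^i)$-martingale with terminal value $y^K$. Let $(M_m)_{0\leq m<n_i}$ be any $(\cG^i_m)$-martingale in the same Euclidean space, bounded in $L^{3/2}$ uniformly in $n$. We claim that
\begin{equation}
\sum_{m\geq1}\langle D_m,M_{m-1}\rangle\to0\quad\text{in probability}. \label{cross}
\end{equation}

Fix $\varepsilon>0$. Let $\tau_0=0$ and $\tau_{j+1}=\inf\{m>\tau_j:\|M_m-M_{\tau_j}\|>\varepsilon\}$, and let $\kappa$ be the number of $j\geq1$ with $\tau_j$ finite. Burkholder's inequality for the sampled martingale gives $E\kappa^{3/4}\leq C\varepsilon^{-3/2}$. Each $M_{m-1}$ is within $\varepsilon$ of some $M_{\tau_j}$, so
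\[
V:=\sum_{m\geq1}\langle D_m,M_{m-1}\rangle^2\leq2\varepsilon^2\|y^{K\cup\{i\}}\|^2+2(\kappa+1)\,\|y^{K,\{i\}}\|_\op^2\max_m\|M_m\|^2.
\]
The last term tends to $0$ in probability, by (\ref{small}) and Doob's inequality. Since $\varepsilon$ is arbitrary, $V\to0$ in probability.

For fixed $b$, the martingale $\sum_m\langle D_m,M_{m-1}\rangle1_{\|M_{m-1}\|\leq b}$ has square function at most $\min(V^{1/2},b\|y^{K\cup\{i\}}\|)$. This tends to $0$ in $L^{5/4}$, and by Burkholder's inequality so does the martingale. It equals the sum in (\ref{cross}) outside an event of probability at most $Cb^{-3/2}$. The claim follows.

\emph{Step 3.} Let $\emptyset\neq K\subset J\cap J'$. Suppose first that $J\neq J'$, say $i\in J\setminus J'$. Then $z^K$ is $\cG_0^i$-measurable, and we may take $M_m=z^K$ in (\ref{cross}). Since also $\|D_0\|\leq\|y^{K,\{i\}}\|_\op$, we get $\langle y^K,z^K\rangle\to0$ in probability.

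If $J=J'$ and $i\in J\setminus K$, then $\langle y^K,z^K\rangle-\langle y^{K\cup\{i\}},z^{K\cup\{i\}}\rangle$ is the sum of two expressions of the form (\ref{cross}). Adding one coordinate at a time, we get $\langle y^K,z^K\rangle-\langle y,z\rangle\to0$. In all cases, therefore,
\begin{equation}
\langle y_\alpha^{\{i\}},y_{\alpha'}^{\{i\}}\rangle\to\gamma_{\alpha\alpha'}\quad\text{in probability, for }i\in J_\alpha\cap J_{\alpha'}. \label{bracket}
\end{equation}

\emph{Step 4.} Fix real numbers $\theta_\alpha$, and let $\Lambda_i=\{\alpha:\max J_\alpha=i\}$. The variable $Y_i=\sum_{\alpha\in\Lambda_i}\theta_\alpha y_\alpha^\emptyset$ is the sum of the entries $\xi_m$ of $\sum_{\alpha\in\Lambda_i}\theta_\alpha y_\alpha^{\{i\}}$. For $m\geq1$ these are $(\cG_m^i)$-martingale differences. By (\ref{A3}) and boundedness in $L^{3/2}$, $E\max_m|\xi_m|\to0$. By (\ref{bracket}), in probability,
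\[
\sum_m\xi_m^2\to s_i^2:=\sum_{\alpha,\alpha'\in\Lambda_i}\theta_\alpha\theta_{\alpha'}\gamma_{\alpha\alpha'}.
\]
These properties persist under conditioning on any sequence of events of $\cG_0^i$ with probabilities bounded below. Theorem \ref{mcleish}, applied to the conditioned measures, shows that $E(e^{\sqrt{-1}\,Y_i}|\cG_0^i)\to e^{-s_i^2/2}$ in $L^1$. The variables $Y_1,\dots,Y_{i-1}$ are $\cG_0^i$-measurable. Taking $i=d,d-1,\dots,1$ in turn, we obtain $Ee^{\sqrt{-1}\sum_iY_i}\to e^{-\sum_is_i^2/2}$. $\square$

\section{Proofs of Theorems \ref{main}, \ref{normal} and \ref{sharp}\label{sproofs}}

We write $W_n(g)$ for the process built from $g$ in place of $f$.

\pf{Proof of Theorem \ref{main}}
Assume first that the action is ergodic. Replace the system by the extension of Lemma \ref{ext}, $f$ by $f\circ\psi$, and the conditioning sigma field by $\psi^{-1}\cF_0$. This changes neither the conditional laws of $W_n$ nor the numbers $N_K(f)$. By (\ref{lift}), $f\in\cM_{[d]}$, so it has the expansion (\ref{expansion}). Let $\nu$ be the law of the chaos (\ref{chaos}) with the same coefficients.

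Only countably many functions will occur, and we fix $\omega$ outside a null set with the following properties. First, the almost sure limits given by Lemmas \ref{norm}(b) and \ref{erg} hold $P^\omega$-a.s. Second, the variables $\sup_{\cR}Q_n(g)^{3/4}$ are $P^\omega$-integrable. Third, for the functions $h\in\cM_J$ that occur, $(h\circ T^k)_{k\in B_n^J}$ is an array of type $J$ under $P^\omega$. The third property holds for almost every $\omega$ by (\ref{inv}), and because the $\cG_m^i$, $m\geq0$, are countably generated and contain the conditioning sigma field. Now let $n\to\infty$ along any sequence in $\cR$.

For $e=e_{J,a}$ put $y(k)=|B_n^J|^{-1/2}e\circ T^k$. Let $y_t$ be the array obtained by replacing $y(k)$ by $0$ unless $k_i<[n_it_i]$ for all $i\in J$, and let $V_n^e(t_J)=y_t^\emptyset$. Note that $\|y\|^2=Q_n(e)$.

We begin with the tightness of $V_n^e$. Fix $i\in J$ and $\delta>0$. Cut $B_n^J$ in direction $i$ into slabs of thickness $\lceil\delta n_i\rceil$, and let $z_s$ be equal to $y$ on the $s$-th slab and to $0$ elsewhere. If $t_i$ changes by at most $\delta$, then $V_n^e$ changes by at most $4\max_sz_s^*$, in the notation of Lemma \ref{ineq}. For every integer $A$,
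\[
\sum_s\|z_s\|^4\leq Q_n(e)\big(A^2(\delta+1/n_i)+Q_n(e1_{|e|>A})\big).
\]
By Lemma \ref{ineq}(c) and dominated convergence,
\[
\limsup_nE^\omega\max_s(z_s^*)^{3/2}\leq C\big(A^2\delta+E(e^21_{|e|>A})\big)^{3/8}.
\]
Let $\delta\to0$ and then $A\to\infty$. It follows that $V_n^e$ is asymptotically equicontinuous in $P^\omega$-probability.

Next we apply Theorem \ref{clt}, under $P^\omega$, to finitely many arrays $y_t$. The moment bound holds by the choice of $\omega$, and (\ref{A3}) follows from equicontinuity. Condition (\ref{A2}) follows from (\ref{reduced}) and Lemma \ref{norm}(b), since deleting rows and columns does not increase the operator norm. If $y_t$ and $y'_{t'}$ come from $e,e'\in\cH_J$, then
\[
\langle y_t,y'_{t'}\rangle\to E(ee')\prod_{i\in J}(t_i\wedge t_i')\quad P^\omega\text{-a.s.}
\]
Indeed, the unrestricted ergodic theorem applies to $ee'1_{|ee'|\leq A}$, and the rest contributes at most $Q_n(|ee'|^{1/2}1_{|ee'|>A})$, whose limit tends to $0$ as $A\to\infty$. This verifies (\ref{A1}). Hence any finitely many of the $V_n^{e_{J,a}}$ converge jointly to the independent sheets $\beta_{J,a}$.

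Let $f_r$ be finite partial sums of (\ref{expansion}) converging to $f$. Since
\[
W_n\Big(\prod_{J\in\pi}e_{J,a_J}\Big)(t)=\prod_{J\in\pi}V_n^{e_{J,a_J}}(t_J),
\]
$W_n(f_r)$ converges under $P^\omega$ to the corresponding partial sum of (\ref{chaos}). Moreover $f-f_r\in\cM_{[d]}$, so Lemma \ref{ineq}(a) gives
\[
\limsup_nE^\omega\|W_n(f-f_r)\|_\infty^{3/2}\leq C\lim_nE^\omega Q_n(f-f_r)^{3/4}=C\|f-f_r\|_2^{3/2}.
\]
By Theorem 3.2 in Billingsley (1999), $W_n\Rightarrow\nu$ under $P^\omega$. The expansion depends on $\cL$ but not on $\cR$, so $\nu$ is the same for all regular sequences. It is also the same in (a) and (b), since both cover the cubes.

In the general case let $(P_x)$ be the ergodic decomposition of $P$. Recall that $\cI\subset\cF_k$ up to null sets and that $\cF_k$ is countably generated. So for almost every $x$, (\ref{ortho}) and the moment assumption hold under $P_x$, and $P^\omega$ is a version of $P_x(\cdot|\cF_0)$. Let $\nu_x$ be the chaos law just obtained for $P_x$. It is the limit along cubes of the laws of $W_n$ under $P_x$, so it is $\cI$-measurable in $x$. The set of $\omega$ such that $W_n\Rightarrow\nu_\omega$ under $P^\omega$ along $\cR$ is measurable and has $P_x$-measure one for almost every $x$. This proves (a) and (b).

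For the converse, take independent standard normal variables $\xi_k^{J,a}$, $k\in\Z^J$. Let $T^l$ shift $k$ by $l_J$, and let $\cF_l$ be generated by the $\xi_k^{J,a}$ with $k\leq l_J$. This filtration is commuting, and $T_1\cdots T_d$ is ergodic. The function $f=\sum c_{\pi,a}\prod_{J\in\pi}\xi_0^{J,a_J}$ satisfies (\ref{ortho}). Under $P$, $W_n$ has the law of $t\mapsto W([n_1t_1]/n_1,\dots,[n_dt_d]/n_d)$. Hence $\nu$ is the law of $W$. $\square$

\pf{Proof of Theorem \ref{normal}}
By dominated convergence, $N_K(f)^2$ is the integral of the same quantity over the ergodic components. So we may assume that the action is ergodic. By Lemma \ref{expand}, (iii) means that only $\pi=\{[d]\}$ occurs in (\ref{chaos}). This implies (i), which implies (ii).

Suppose that $c_{\pi,a}\neq0$ for some $\pi$ with at least two blocks. The conditional expectation of $W(\one)$ given the variables $\beta_{J,a_J}(\one)$, $J\in\pi$, is $c_{\pi,a}\prod_{J\in\pi}\beta_{J,a_J}(\one)$. By Jensen's inequality $Ee^{sW(\one)}=\infty$ for large $s$, so (ii) fails.

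For the last assertion, since $N_K=N_{K^c}$, we may assume that $\cI_K$ is trivial. Let $g=f1_{|f|\leq A}$. The $X_l$ are orthogonal, so $|E(g\circ T^l\cdot g\circ T^{l'})|\leq2\|f\|_2\|f-g\|_2$ for $l\neq l'$. Lemma \ref{norm}(d) gives $N_K(g)^2\leq2\|f\|_2\|f-g\|_2$. Letting $A\to\infty$, we get $N_K(f)=0$. $\square$

\pf{Proof of Corollary \ref{plane}}
Apply the singular value decomposition to the coefficients of the partition $\{\{1\},\{2\}\}$ in (\ref{expansion}). We get $f=f^\circ+\sum_a\lambda_au_av_a$, with $N_{\{1\}}(f^\circ)=0$, $\lambda_1\geq\lambda_2\geq\dots\geq0$, and orthonormal systems $u_a\in L^2(\cZ_{\{1\}})$ and $v_a\in L^2(\cZ_{\{2\}})$. The same orthogonal changes applied to the Brownian motions give the stated form of $\nu$.

By the ergodic theorem the vectors $n_1^{-1/2}(u_a\circ T_1^i)_{0\leq i<n_1}$, $a\leq r$, are asymptotically orthonormal, and so are those built from the $v_a$. So the singular values of the normalized matrix of $\sum_{a\leq r}\lambda_au_av_a$ tend to $\lambda_1,\dots,\lambda_r,0,\dots$. The rest of $f$ has seminorm $N_{\{1\}}$ at most $(\sum_{a>r}\lambda_a^2)^{1/2}$, and singular values are $1$-Lipschitz for the operator norm. Let $r\to\infty$. $\square$

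\pf{Proof of Theorem \ref{sharp}}
As in the example of Peligrad and Voln\'{y}, we take $X_k=\varepsilon_kU_k$, where the large values of $U$ are decided in the remote past. The $\varepsilon_k$ are i.i.d. symmetric signs. The variable $U_k\geq0$ is a stationary function of the values at sites $l\leq k$ of a second i.i.d. field, independent of the signs. Then (\ref{ortho}) holds for the filtration generated by both fields.

Under $P^\omega$ the signs $\varepsilon_k$, $k\in B_n\setminus\{0\}$, remain i.i.d. and independent of $U$. By symmetry, fixing $\varepsilon_0$ does not affect the law of $|S_n|$. The Paley--Zygmund inequality, applied conditionally on $U$, gives
\[
P^\omega\big(S_n^2/|n|\geq Q_n(f)/2\big)\geq1/12.
\]
It is therefore enough to find, for almost every $\omega$ and arbitrarily large $L$, indices $n$ tending to infinity with $L$ such that $Q_n(f)\geq L$ $P^\omega$-a.s. In (b) they must belong to the given sequence.

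(a) We use the lattice point count familiar from the strong law of Smythe (1973). Let $\Delta_0=[0,2)$ and $\Delta_r=[2^r,2^{r+1})$ for $r\geq1$. Put $p_r=\mu(\Delta_r)$ and $\theta_r=p_r/(p_0+\dots+p_r)$, with $\theta_r=0$ if $p_r=0$. Let $\eta_k^r$ be independent Bernoulli variables of mean $\theta_r$, and let
\[
R_k=\max\{r:\eta^r_{k-4^r\one}=1\}.
\]
This is well defined, because $\sum\theta_r<\infty$ and the first nonzero $\theta_r$ is $1$. We have $P(R_k=r)=\theta_r\prod_{s>r}(1-\theta_s)=p_r$. Using an independent uniform variable at site $k$, draw $U_k$ from $\mu(\cdot|\Delta_{R_k})$. Then $U_k$ has law $\mu$.

Fix $L\in\N$. For the pairs $(r,n)$ with $r\geq1$, $n\geq L\one$ and $L|n|\leq4^r$, consider the events $\{\eta^r_{n-\one-4^r\one}=1\}$. They are independent and belong to $\cF_0$. On such an event $U_{n-\one}\geq2^r$, so $Q_n(f)\geq L$. For large $r$ there are at least $c_L4^rr^{d-1}$ admissible $n$. Since $\theta_r\geq p_r$ and $\sum_rp_r4^rr^{d-1}=\infty$, the Borel--Cantelli lemma shows that almost surely one of these events occurs. This proves (a).

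(b) We use random translates, as in Sawyer (1966). Removing finitely many rectangles from (\ref{maxop}) does not restore the weak type inequality. So for each $r\geq1$ there are a finitely supported $\varphi_r\geq0$ and a finite nonempty set $F_r$, with $|F_r|\geq2^r\sum_x\varphi_r(x)$, such that every $x\in F_r$ satisfies
\[
\frac1{|n^{(j)}|}\sum_{k\in B_{n^{(j)}}}\varphi_r(x+k)>r\quad\text{for some }j\geq r.
\]
After a common translation, $F_r$ and the support of $\varphi_r$ lie in $\N^d$. Let $\eta_k^r$ be independent Bernoulli variables of mean $1/|F_r|$, and put
\[
U_k^2=\sum_r\sum_x\varphi_r(x)\,\eta^r_{k-x}.
\]
Then $EU_0^2\leq1$. The events $\{\eta^r_{-x}=1\text{ for some }x\in F_r\}$ are independent, belong to $\cF_0$ and have probability at least $1/2$. Almost surely infinitely many of them occur. If $\eta_{-x}^r=1$, then $U_k^2\geq\varphi_r(x+k)$ for all $k$. For $x\in F_r$ this gives $Q_{n^{(j)}}(f)>r$ for the corresponding $j\geq r$. $\square$

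\section{A criterion for a given field\label{scrit}}

Theorem \ref{sharp} concerns classes of fields. A particular field, an i.i.d. one for instance, may satisfy the unrestricted quenched theorem without (\ref{moment}). The next result decides this, provided that convergence of a moment of order $q>1$ is included. Its proof uses bounded approximations of $f$, and for this reason we obtain it only for commuting filtrations.

\begin{theorem}
\label{crit}In the setting of Theorem \ref{main}, let the filtration be commuting. For almost every $\omega$, for every $q\in(1,2]$ and along every sequence $n\to\infty$, the following are equivalent under $P^\omega$.

(i) $E^\omega Q_n(f)^{q/2}\to\sigma^q(\omega)$.

(ii) $W_n\Rightarrow\nu_\omega$, and $\|W_n\|_\infty^q$ is uniformly integrable.

(iii) $W_n(\one)$ converges weakly to the marginal of $\nu_\omega$ at $\one$, and $|W_n(\one)|^q$ is uniformly integrable.
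\end{theorem}

For $q=2$, condition (i) reads $E^\omega S_n^2/|n|\to\sigma^2(\omega)$. So convergence of the conditional second moments already implies the quenched invariance principle.

\pf{Proof of Theorem \ref{crit}}
The operator $\mathcal{P}=\prod_i\big(E(\cdot|\cF_0)-E(\cdot|T_i\cF_0)\big)$ is the orthogonal projection onto the functions of $L^2(\cF_0)$ satisfying (\ref{ortho}). It preserves $L^\infty$ and commutes with multiplication by bounded invariant functions. For $A\in\N$ let $f_A=\mathcal{P}(f1_{|f|\leq A})$. Then
\[
\delta_A^2:=E((f-f_A)^2|\cI)\leq E(f^21_{|f|>A}|\cI)\to0\quad\text{a.s.}
\]
By Theorem \ref{main}(b), $W_n(f_A)$ converges under $P^\omega$ to a law $\nu_\omega^A$. By Lemma \ref{ineq}(a), all moments of $\|W_n(f_A)\|_\infty$ under $P^\omega$ are bounded in $n$. The same lemma, applied to $f-f_A$ under the ergodic components, shows that $\nu_\omega^A\Rightarrow\nu_\omega$.

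The ergodic averages of $ff_A$ and $f_A^2$ converge a.s. as $n\to\infty$ and are dominated in $L^2$. Fix $\omega$ outside a null set, so that these averages converge $P^\omega$-a.s. and in $L^1(P^\omega)$, all $X_k$ are in $L^2(P^\omega)$, and the invariant functions involved are $P^\omega$-a.s. constant. In both modes of convergence,
\begin{equation}
Q_n(f-f_A)=Q_n(f)-\sigma^2+\delta_A^2+o(1). \label{Qid}
\end{equation}
In particular $\liminf Q_n(f)\geq\sigma^2$ $P^\omega$-a.s.

Assume (i). By Scheff\'{e}'s argument $Q_n(f)^{q/2}\to\sigma^q$ in $L^1(P^\omega)$, and hence $E^\omega|Q_n(f)-\sigma^2|^{q/2}\to0$. By (\ref{Qid}) and Lemma \ref{ineq}(a),
\[
\limsup E^\omega\|W_n-W_n(f_A)\|_\infty^q\leq C\delta_A^q.
\]
This gives (ii), and (ii) implies (iii).

Assume (iii), and put $Y_n=W_n(\one)$ and $Y_n'=W_n(f_A)(\one)$. By orthogonality $E^\omega(Y_nY_n')\to E(ff_A|\cI)(\omega)$, and by H\"{o}lder's inequality $Y_nY_n'$ is uniformly integrable. So every joint limit point $(Y,Y')$ satisfies $E(YY')=E(ff_A|\cI)(\omega)$. By Theorem \ref{main} it also satisfies $EY^2=\sigma^2(\omega)$ and $EY'^2=E(f_A^2|\cI)(\omega)$. Hence $E(Y-Y')^2=\delta_A^2$, and uniform integrability gives $\limsup E^\omega|Y_n-Y_n'|^q\leq\delta_A^q$. By the lower bound in Lemma \ref{ineq}(a),
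\[
\limsup E^\omega Q_n(f-f_A)^{q/2}\leq C\delta_A^q.
\]
Now (i) follows from (\ref{Qid}) by letting $A\to\infty$. $\square$

\section{Examples\label{sex}}

Below, $a$, $b$ and $c$ are independent families of i.i.d. symmetric signs. Unless stated otherwise, they carry the shift action and the filtration that they generate.

\begin{example}
\normalfont Let $X_{i,j,k}=a_{i,j}b_{j,k}c_{i,k}$. No generator is ergodic, so Theorem A does not apply. Any two generators act ergodically. By Theorems \ref{main} and \ref{normal}, the quenched limit is a Brownian sheet.
\end{example}

\begin{example}
\normalfont Let $X_{i,j,k}=a_ib_{j,k}$. The limit is $\beta_{\{1\},1}(t_1)\beta_{\{2,3\},1}(t_2,t_3)$, which is not Gaussian. The factor of product type $\cZ_{\{1\}}\vee\cZ_{\{2\}}\vee\cZ_{\{3\}}$ is generated by $a$ alone, and $T_2$ and $T_3$ act trivially on it. So for $d\geq3$ this factor does not decide normality, and all partitions are needed. In particular, positive entropy of every generator on this factor is not necessary for a non-normal limit, contrary to the statement of Theorem 2 in the preprint Voln\'{y} (2026).
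\end{example}

\begin{example}
\label{exsign}\normalfont Let $X_{i,j}=a_ib_j$, on the system generated by $X$ alone. Then $\cZ_{\{1\}}\vee\cZ_{\{2\}}$ is generated by the products $a_ia_{i'}$ and $b_jb_{j'}$. These are unchanged when $a$ is replaced by $-a$, while $f$ changes sign. Hence $E(f|\cZ_{\{1\}}\vee\cZ_{\{2\}})=0$, although $N_{\{1\}}(f)=1$. So the extension in Lemma \ref{ext} cannot be omitted. That a difference orthogonal to this factor can have a non-normal limit was found by Giraudo, Lesigne and Voln\'{y} (2024).
\end{example}

\section{Auxiliary results\label{saux}}

We use the Dunford--Zygmund ergodic theorem (Krengel, 1985, Ch. 6). If $g\in L\log^{d-1}L$, the averages of $g$ over $B_n$ converge a.s. to $E(g|\cI)$ as $n\to\infty$. If $g\in L^2$, their supremum is in $L^2$.

\begin{lemma}
\label{erg}If $g\in\cL$, then $Q_n(g)\to E(g^2|\cI)$ a.s. along $\cR$, and $E\sup_{n\in\cR}Q_n(g)^{3/4}<\infty$.
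\end{lemma}

\pf{Proof of Lemma \ref{erg}}
For a regular sequence, the transference principle of Calder\'{o}n (1968) gives $P(\sup_\cR Q_n(g)>\lambda)\leq CEg^2/\lambda$. This extends the convergence from bounded $g$ to $g\in L^2$. For $\cR=\N^d$, convergence is the theorem just quoted. In that case the supremum is at most $M_1M_2\cdots M_d(g^2)$, where $M_i$ is the ergodic maximal operator of $T_i$. Each $M_i$ maps $L\log^sL$ into $L\log^{s-1}L$ for $s\geq1$ and is of weak type $(1,1)$ (Krengel, 1985, Ch. 1). In both cases the supremum is in weak $L^1$, so its power $3/4$ is integrable. $\square$

\bigskip

The square root of this maximal function was used for quenched estimates by Reding and Zhang (2021).

We need three facts on finite martingales, for $1<q<\infty$, with constants depending only on $q$. They can be found in Hyt\"{o}nen, van Neerven, Veraar and Weis (2016, Ch. 3--5). The initial value counts as the first increment $D_0$.

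\begin{itemize}
\item Burkholder's inequality: in a Hilbert space, $E\|\sum D_m\|^q$ is comparable to $E(\sum\|D_m\|^2)^{q/2}$.
\item The UMD property of $\ell^4$ and of the Schatten class $S_4$: for these norms, $E\|\sum\pm D_m\|^q$ is comparable to $E\|\sum D_m\|^q$, for every choice of signs.
\item The Fefferman--Stein form of Doob's inequality: for any filtration $(\cG_m)$,
\[
E\Big(\sum_s\max_m|E(Z_s|\cG_m)|^4\Big)^{q/4}\leq CE\Big(\sum_s|Z_s|^4\Big)^{q/4}.
\]
\end{itemize}

For an array $y$ put $y^*=\max_l|\sum_{k\leq l}y(k)|$. Part (b) below is a variant of the noncommutative Burkholder--Gundy inequality of Pisier and Xu (1997).

\begin{lemma}
\label{ineq}Let $y$ and finitely many $z_s$ be arrays of type $J$, and let $1<q<\infty$. The following hold with $C=C(q,d)$.

(a) $C^{-1}E\|y\|^q\leq E\|y^K\|^q\leq CE\|y\|^q$ for all $K\subset J$, and $E(y^*)^q\leq CE\|y\|^q$.

(b) If $q\leq4$, $K,L\subset J$ are disjoint and $i\in J\setminus(K\cup L)$, then
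\[
E\|y^{K,L}\|_{S_4}^q\leq CE\|y^{K\cup\{i\},L}\|_{S_4}^q+CE\|y^{K,L\cup\{i\}}\|_{S_4}^q.
\]

(c) If $q\leq4$, then $E\max_s(z_s^*)^q\leq CE(\sum_s\|z_s\|^4)^{q/4}$.
\end{lemma}

\pf{Proof of Lemma \ref{ineq}}
(a) For $i\in J\setminus K$, the vector $y^K$ is the terminal value of a $(\cG_m^i)$-martingale with square function $\|y^{K\cup\{i\}}\|$. Iterating Burkholder's inequality gives the first part. A maximum of $|\sum_{k\leq l}y(k)|$ over coordinates of $l$ other than $l_i$ is a submartingale in $l_i$. So Doob's inequality, used in each direction, gives $E(y^*)^q\leq CE|y^\emptyset|^q$.

(b) Write $y^{K,L}=\sum_mD_m$ according to the value $m$ of the $i$-th coordinate. By the UMD property we may insert independent random signs $\varepsilon_m$. Expanding the trace and using $|\mathrm{tr}(M^2)|\leq\mathrm{tr}(M^*M)$ for $M=D_mD_{m'}^*$, we get
\[
E_\varepsilon\Big\|\sum\varepsilon_mD_m\Big\|_{S_4}^4\leq\mathrm{tr}\Big(\sum D_mD_m^*\Big)^2+2\,\mathrm{tr}\Big(\sum D_m^*D_m\Big)^2.
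\]
The two traces are $\|y^{K,L\cup\{i\}}\|_{S_4}^4$ and $\|y^{K\cup\{i\},L}\|_{S_4}^4$. Conclude by Jensen's inequality.

(c) Argue as for $y^*$, with the Fefferman--Stein inequality in place of Doob's. This bounds the left side by $CE(\sum_s|z_s^\emptyset|^4)^{q/4}$. By the UMD property of $\ell^4$, used in each direction, we may multiply $z_s(k)$ by a product $\prod_{i\in J}\varepsilon^i_{k_i}$ of independent random signs. By Khintchine's inequality in each direction, the fourth moment of the $s$-th sum with respect to the signs is at most $3^d\|z_s\|^4$. Jensen's inequality finishes the proof. $\square$

\bigskip

The last result is the martingale CLT of McLeish (1974), in the form given by Lachout (1985).

\begin{theorem}
\label{mcleish}Let $(\xi_{n,m})_m$ be a triangular array of martingale differences. If $E\max_m|\xi_{n,m}|\to0$ and $\sum_m\xi_{n,m}^2$ converges in probability to a constant $s^2$, then $\sum_m\xi_{n,m}\Rightarrow N(0,s^2)$.
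\end{theorem}

\end{document}
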